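# Selling Information to Multiple Buyers: Optimal Mechanisms in Every Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data provider sells information to several privately informed buyers, who then play a game. She cannot observe their actions, and she cannot choose which equilibrium they play. For almost every finite game and prior, we determine the largest revenue she can guarantee in all equilibria, over all interactive protocols. It is the minimum of polynomially many linear programs, and one-round protocols approach it. This solves, for generic contexts, the multiple-buyer problem posed by Babaioff, Kleinberg and Paes Leme.

The main idea is that a buyer's demand for information reveals how he intends to act. The idea also works without money. In games with dominance states and a full-dimensional payoff set, a designer who hears from the players before advising them can approximately implement any Bayes correlated equilibrium in every equilibrium. This holds even though the players have no private information.

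## 1 Introduction

A firm that sells user data to one advertiser usually sells to his competitors too. What each will pay depends on what the others learn and what they do with it. Babaioff, Kleinberg and Paes Leme [2] developed optimal mechanisms for a single buyer, and left open the case of several buyers who go on to play a game. They also identified the obstacle: the game may have many equilibria, so one seems to need either uniqueness or a rule for selecting among them.

Consider two firms, each of which profits from entering a market only if the other enters too. The seller knows when the market is viable. Her advice is valuable if each firm expects the other to follow it, and nearly worthless otherwise. How much revenue can she be sure of?

Three features distinguish this from selling goods.

1. The buyers choose the final outcome, and the seller never sees it. No payment can depend on it.
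2. Messages have no fixed meaning. A recommendation may be obeyed in one equilibrium and ignored or reversed in another.
3. A buyer who refuses to trade still plays the game, so his outside option depends on the equilibrium too.

We make no assumption about selection, and evaluate each protocol at its worst equilibrium.

**Our results.** A family $B$ of action sets, one for each type of each buyer, is *closed* if every type has a best response in it whenever the others play in it. No protocol can force the buyers out of a closed family. Let $\mathrm{LP}(B)$ be the optimal revenue of a truthful, obedient direct mechanism that recommends only actions in $B$. Our main theorem says that closed families are the only source of loss from multiple equilibria.

**Theorem 1.1.** *Suppose there are at least two buyers and two states. For almost all payoffs and priors, the supremum over protocols of the revenue in the worst equilibrium equals*
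$$\min_{B\text{ closed}}\ \mathrm{LP}(B).$$
*This value is computable in time polynomial in the size of the payoff and prior tables. One-round protocols approach it, even if buyers may quit at any time.*

The theorem holds under an explicit regularity condition (Definition 4.1). It follows from a stronger statement about outcomes (Theorem 4.5). That statement also settles when an approximately unique equilibrium outcome can be arranged: exactly when there is one minimal closed family.

The key device is a *warning*. Occasionally the seller recommends an action in a situation arranged so that obeying is surely optimal. For a tiny price she offers to mark these occasions. A buyer who plans to obey anyway has no use for the mark, while a buyer who plans to disobey wants it. Disobedience thus becomes visible before the game is played, and other buyers can bet on it.

The general protocol uses large deposits and large off-path stakes. In the standard setting of information design, neither is needed.

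**Theorem 1.2.** *Suppose there are at least two players, they have no private information, and each action is strictly dominant in some state, however rare. For every Bayes correlated equilibrium $x$ and every $\varepsilon>0$, there is a one-round protocol whose equilibria all have action distributions within $\varepsilon$ of $x$. Its transfers, settled after the game, never exceed $\varepsilon$. If the set of feasible payoff vectors has nonempty interior, no transfers are needed.*

**Related work.** The single-buyer theory was developed further by Bergemann, Bonatti and Smolin [6], Chen, Xu and Zheng [11], and Cai and Velegkas [9]. Bonatti, Dahleh, Horel and Nouripour [8] and Rodríguez Olivera [18] study buyers who play a game, and solve classes of binary games at the seller's preferred equilibrium. With no restriction on actions, our linear program is the formulation in [8], which builds on Myerson [17].

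Information design at the designer's preferred equilibrium is described by Bayes correlated equilibrium [7]. Mathevet, Perego and Taneva [15] treat adversarial selection. For binary-action supermodular games, Morris, Oyama and Takahashi [16] characterize what a designer who only sends signals can implement in all equilibria. Their conditions are stronger than obedience, and Theorem 1.2 shows that this gap disappears when she can also receive messages. Koh, Sanguanmoo and Uzui [14] close the gap in dynamic binary-action coordination games, where the designer watches play and reacts to it. Our games are played once, need not be supermodular, and have unobserved actions.

Several of our tools come from earlier work.

- Separate low-stakes reports, and slicing an outcome while fining the first deviator, are due to Abreu and Matsushima [1].
- Ben-Porath and Dekel [5] showed that a costly choice can signal an intended action.
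- Our anchors are a form of the contagion arguments in [19, 10, 22].
- Closed families adapt the curb sets of [3] and the prep sets of [21].
- The dimension condition plays the role it has in the folk theorem [12].

## 2 Setting: Contexts and Protocols

There are $n\ge2$ buyers. The seller observes $\omega\in\Omega$, and buyer $i$ observes his type $\theta_i\in\Theta_i$. The pair $(\omega,\theta)$ is drawn from a full-support distribution $\mu$, whose smallest probability is $\mu_0$. After dealing with the seller, the buyers simultaneously choose actions $a_i\in A_i$. Buyer $i$ receives $u_i(\theta,\omega,a)$ minus his payment.

All sets are finite, and the **context** $(u,\mu)$ is common knowledge. In constructions and proofs we normalize payoffs to $[0,1]$. We write $A=\prod_iA_i$, and $\mathbb E_\tau$ for expectation given $\theta_i=\tau$.

### 2.1 Protocols and Guaranteed Revenue

**Definition 2.1 (Protocol).** A protocol is a finite extensive-form game with perfect recall, played before the actions are chosen. Buyers send messages, receive private messages, and make or receive transfers. The seller follows a fixed random rule depending on $\omega$ and the history. The rules do not depend on $\theta$. A buyer may *stay out* at the start, in which case he observes nothing and has no transfers, but still chooses an action.

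An *equilibrium* is any mixed Bayes–Nash equilibrium of the protocol followed by the game. Its *outcome* is the pair $(x,t)$, where $x(a\mid\omega,\theta)$ is the distribution of actions and $t_i(\omega,\theta)$ is the expected payment of $i$. We compare outcomes in the maximum norm. The **guaranteed revenue** is
$$\mathrm{Rev}(u,\mu)=\sup_{\text{protocols}}\ \inf_{\text{equilibria}}\ \mathbb E\Big[\sum_i t_i(\omega,\theta)\Big].$$

In a *one-round protocol*, the buyers simultaneously send *forms*, and the seller returns a message and a bill to each. A *plan* is a form together with an action for every message. In equilibrium the buyers draw plans independently given their types. A plan drawn with positive probability is *used*, and every used plan is optimal for the type using it.

It is convenient to *defer* bills until after the game, so that they reveal nothing. The next lemma removes this convention, using the deposit of [2] and the random refund of [11]. Proofs for this section are in Appendix A.

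**Lemma 2.2.** *Fix a one-round protocol with deferred bills and $\varepsilon>0$. There is a one-round protocol in which each buyer pays a deposit with his form and receives a nonnegative refund with his message, and in which every equilibrium outcome is within $\varepsilon$ of an equilibrium outcome of the original.*

A buyer owes nothing after his deposit, so he cannot gain by quitting midway.

### 2.2 Closed Families and an Upper Bound

A *family* $B$ assigns a set $B_i(\tau)\subseteq A_i$ to each type $\tau$ of each buyer $i$. Write $B(\theta)=\prod_iB_i(\theta_i)$. A *$B$-belief* for $i$ is a distribution over triples $(\omega,\theta_{-i},a_{-i})$ with $a_j\in B_j(\theta_j)$ for all $j\ne i$.

**Definition 2.3 (Closed family).** $B$ is closed if its sets are nonempty and every type $\tau$ of every buyer $i$ has, for every $B$-belief, a best response in $B_i(\tau)$.

The program $\mathrm{LP}(B)$ has three kinds of variables:

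- recommendations $x(\cdot\mid\omega,\theta)\in\Delta(B(\theta))$;
- payments $t_i(\omega,\theta)\in\mathbb R$;
- recommendations $y_i(\cdot\mid\omega,\theta_{-i})\in\Delta\big(\prod_{j\ne i}B_j(\theta_j)\big)$ for use when $i$ refuses to trade.

Put $V_i(\tau)=\mathbb E_\tau\big[\sum_a x(a\mid\omega,\theta)u_i(\theta,\omega,a)-t_i(\omega,\theta)\big]$. The program maximizes $\mathbb E[\sum_it_i]$ subject to the following constraints, for all $i$ and all $\tau,\tau'\in\Theta_i$, including $\tau'=\tau$:
$$V_i(\tau)\ge\sum_{a_i}\max_{b\in A_i}\mathbb E_\tau\Big[\sum_{a_{-i}}x(a\mid\omega,\tau',\theta_{-i})\,u_i(\theta,\omega,b,a_{-i})\Big]-\mathbb E_\tau\big[t_i(\omega,\tau',\theta_{-i})\big],\tag{IC}$$
$$V_i(\tau)\ge\max_{b\in A_i}\mathbb E_\tau\Big[\sum_{a_{-i}}y_i(a_{-i}\mid\omega,\theta_{-i})\,u_i(\theta,\omega,b,a_{-i})\Big].\tag{IR}$$
With an auxiliary variable for each maximum, this is a linear program of polynomial size. Its value, also written $\mathrm{LP}(B)$, is bounded because of (IR) and is nondecreasing in $B$.

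**Theorem 2.4.** *For every context, protocol and closed family $B$, some equilibrium has an outcome that extends to a feasible solution of $\mathrm{LP}(B)$. Hence $\mathrm{Rev}(u,\mu)\le\mathrm{LP}(B)$.*

Applying this to the empty protocol gives $\mathrm{LP}(B)\ge0$.

## 3 Uninformed Buyers with Dominance States

In this section each buyer has one type, which we omit. We assume **dominance states**: for every $i$ and $b\in A_i$, there is a state $\omega(i,b)$ in which $b$ is strictly dominant for $i$. Let $\gamma\in(0,1]$ be a lower bound on the margins of dominance. A rule $x:\Omega\to\Delta(A)$ is a *Bayes correlated equilibrium* if obeying its private recommendations is optimal when the others obey.

**Theorem 3.1.** *For every Bayes correlated equilibrium $x$ and $\varepsilon\in(0,1)$, there is a one-round protocol with deferred bills, all of absolute value at most $\varepsilon$, such that in every equilibrium all bills are zero and the action distribution is within $\varepsilon$ of $x$.*

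**The Warning Mechanism.** Let $M=\sum_i|A_i|$, $\alpha=\varepsilon\mu_0/(2M)$ and $\delta=\alpha\gamma/4$. Choose an integer $K\ge10/(\delta\varepsilon)$, and let $\eta=\alpha\gamma/(2K)$.

There are $K$ *slices*. Slice $k$ has two *languages*, $(k,1)$ and $(k,2)$. The message $(k,\ell,b)$ recommends action $b$ in language $(k,\ell)$. On his form, each buyer chooses the languages in which to buy a warning. Buyers 1 and 2 also choose which slices to *challenge*. Messages are sent as follows.

- *Anchor mode, with probability $\varepsilon$.* Draw $(k,\ell,i,b)$ uniformly. If $\omega=\omega(i,b)$, send $(k,\ell,b)$ to $i$, marked if he bought the $(k,\ell)$ warning. Everyone who gets no recommendation receives the message *void*.
- *Main mode, otherwise.* Draw $k$ uniformly and $a\sim x(\cdot\mid\omega)$. Recommend $a$ privately in language $(k,1)$, or in language $(k,2)$ if buyer 1 challenged $k$. If buyers 1 and 2 both challenged $k$, send *void* to all instead.

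Each warning costs $\eta$ and each challenge costs $1/K^2$. Anyone who challenges the earliest challenged slice pays a further fee of $2/K$. Finally, for $\ell\in\{1,2\}$, consider the earliest $k$, if any, for which a buyer other than $\ell$ bought the $(k,\ell)$ warning. Buyer $\ell$ receives a reward of $5/(\delta K)$ if he challenged that slice.

The proof, in Appendix B, rests on a feedback loop. Disobedience creates demand for warnings, and that demand attracts a challenge. A challenged language is used only in dominance states, where warnings are useless. So disobedience cannot persist in equilibrium.

Small bills can be replaced by small changes in advice. Let $W\subseteq\mathbb R^n$ be the set of expected payoff vectors of all rules $z:\Omega\to\Delta(A)$, obedient or not.

**Theorem 3.2 (No money).** *If $W$ has nonempty interior, Theorem 3.1 holds with a protocol that has no transfers.*

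Theorems 3.1 and 3.2 together give Theorem 1.2. Some condition on $W$ is needed. If payoffs are identical and there are no transfers, a strategy profile maximizing the common payoff is an equilibrium of any protocol. A rule with payoff below $\max_a\mathbb E[u_1(\omega,a)]$ then cannot be enforced.

**Example 3.3.** Two firms decide whether to enter a market. The state is a boom or a bust with probability $\rho<1/2$ each, and is normal otherwise. Not entering pays 0. Entering pays 1 in a boom and $-1$ in a bust. In the normal state it pays 1 if the other firm enters and $-9$ if not.

Suppose the seller only sends signals. The game has an exact potential. In the normal state it is $0,-9,-8$ for zero, one or two entrants. In a boom it is the number of entrants, and in a bust the negative of that number. As in [20], a strategy profile maximizing the expected potential is an equilibrium. The maximum is at least 0, so in this equilibrium the probability of a normal state with any entry is at most $\rho/4$.

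With Theorem 3.2, by contrast, both firms enter in the normal state with probability at least $1-\varepsilon$, in every equilibrium and without transfers. If the seller charges for her advice, Theorem 4.6 below gives guaranteed revenue $2(1-\rho)$, the entire efficient surplus. Indeed, the context is regular, the only closed family is the full one, and $y_i$ can recommend that the rival never enter.

## 4 Correlated Signals and General Games

We now allow private types and drop dominance states. There may then be no message to which a buyer's response is predictable. Our solution is to let the buyers, with small probability, play without advice. The seller learns which equilibrium they choose there and builds her recommendations on it. Proofs omitted from this section are in Appendix C.

### 4.1 Regular Contexts

Let $\mathcal E$ be the set of *default equilibria*, that is, equilibria of the Bayesian game with no seller. Fix a strategy profile $\sigma$ of that game and a type $\tau$ of buyer $i$.

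- Let $U^\sigma_{i,\tau}(b)$ be the vector of his expected payoffs from action $b$ against $\sigma_{-i}$, indexed by $(\omega,\theta_{-i})$.
- Let $\xi_i(\tau,\sigma)\in[0,1]$ be his gain from learning $\omega$ when the others play $\sigma_{-i}$.

**Definition 4.1 (Regular context).** A context is regular if the following hold.

- **(R1)** For distinct $\tau,\tau'\in\Theta_i$, either their conditional distributions of $\omega$ differ, or $\xi_i(\tau,\sigma)\ne\xi_i(\tau',\sigma')$ for all $\sigma,\sigma'\in\mathcal E$.
- **(R2)** For all $i,\theta,a_{-i}$ and $b\ne b'$, some $\omega$ has $u_i(\theta,\omega,b,a_{-i})\ne u_i(\theta,\omega,b',a_{-i})$.
- **(R3)** $\mathcal E$ is finite. For each $(i,\tau)$, the vectors $U^\sigma_{i,\tau}(b)-U^\sigma_{i,\tau}(b')$, with $\sigma\in\mathcal E$ and $b\ne b'$, are nonzero, and those belonging to different $\sigma$ are different.

The second alternative in (R1) allows independent signals.

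**Lemma 4.2.** *If $|\Omega|\ge2$, Lebesgue-almost every context is regular.*

For profiles $\theta$ and $a$, define a family $\mathrm{cl}(\theta,a)$ as follows. Start with $B_i(\theta_i)=\{a_i\}$ and all other sets empty. While possible, add to some $B_i(\tau)$ a new action that is the unique best response of $\tau$ to a $B$-belief.

**Lemma 4.3.** *Under (R2), $\mathrm{cl}(\theta,a)$ is closed, is contained in every closed $B$ with $a\in B(\theta)$, and is computable in polynomial time.*

A minimal closed family $B$ therefore equals $\mathrm{cl}(\theta,a)$ for every $\theta$ and every $a\in B(\theta)$. In particular there are at most $|A|$ such families, and their sets $B(\theta)$ are pairwise disjoint.

### 4.2 Anchors and Questions

**Anchors.** Anchors replace dominance states. Fix $e\in\mathcal E$. An *anchor list* for $e$ is a finite sequence of tuples $(i,\tau,b,\beta)$. Here $\beta$ is a distribution over triples $(\omega,\theta_{-i},m_{-i})$. Each $m_j$ is either the message *blank* or a *cue* $(e,k')$ pointing to an earlier anchor for $(j,\theta_j)$. We require that $b$ be the unique best response of $\tau$ to $\beta$, when the others answer *blank* according to $e$ and answer a cue with the action of its anchor.

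To build a list, fix a type profile $\theta^0$. By (R3), each type $\theta^0_i$ has a unique best response $a_i$ to some $\beta$ in which all messages are blank. These give the first $n$ anchors. Then add one anchor for each step in the construction of $\mathrm{cl}(\theta^0,a)$, replacing the actions in that step's belief by cues. Choose a minimal closed family $B^e\subseteq\mathrm{cl}(\theta^0,a)$. The list has an anchor for every $(i,\tau,b)$ with $b\in B^e_i(\tau)$.

**Questions.** The seller must find out which list applies. A *question* $q=(i,\tau,\beta)$ is addressed to type $\tau$ of buyer $i$, and $\beta$ is a distribution over $(\omega,\theta_{-i})$. Its answer under a profile $\sigma$ is his value for learning the draw from $\beta$:
$$\zeta_q(\sigma)=\mathbb E_\beta\big[\max_bU^\sigma_{i,\tau}(b)\big]-\max_b\mathbb E_\beta\big[U^\sigma_{i,\tau}(b)\big]\in[0,1].$$

Call $e\in\mathcal E$ *inert* if every type has a single action that is best against $e$ at every $(\omega,\theta_{-i})$. By (R3) and full support, that action is his unique best response in the default game. An inert equilibrium is thus pure, and its actions form a closed family of singletons.

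**Lemma 4.4.** *In a regular context with at most one inert equilibrium, there is a finite set $Q$ of questions such that any two default equilibria give different answers to some $q\in Q$.*

### 4.3 The Audited Sale Mechanism

**Theorem 4.5 (Implementation in every equilibrium).** *Consider a regular context with at most one inert equilibrium. For each minimal closed family $B$, choose any feasible solution of $\mathrm{LP}(B)$. For every $\varepsilon_0>0$, there is a one-round protocol in which every equilibrium outcome is within $\varepsilon_0$ of the pair $(x,t)$ of one of the chosen solutions.*

Write $(x^e,y^e,t^e)$ for the solution chosen for $B^e$. Let $K$ bound the lengths of the anchor lists, let $1/\varepsilon$ be a large integer, and set
$$N=K+5,\qquad\eta=\varepsilon^{N+1},\qquad\delta=\varepsilon^{N+2},\qquad\kappa=\delta^2.$$
Buyers are indexed cyclically, and bills are deferred.

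**Forms.** The form of buyer $i$ has four parts.

- A *survey*, consisting of a type $\hat\theta_i$, a bid $z_i\in\{\xi_i(\hat\theta_i,e):e\in\mathcal E\}$, an answer $z_q\in\{\zeta_q(e):e\in\mathcal E\}$ to each $q\in Q$ addressed to $(i,\hat\theta_i)$, and a guess $g_i\in\mathcal E$.
- An *order*, which either declines, or gives a report $r_i\in\Theta_i$ and names some $e_i\in\mathcal E$.
- A choice of whether to take the *warning*.
- A *forecast* $f_i(\tau)\in\{0,\kappa,2\kappa,\dots,1\}$ for each $\tau\in\Theta_{i+1}$.

The form is **flagged** if it declines, takes the warning, or has $r_i\ne\hat\theta_i$. A buyer who stays out is treated as having sent a fixed form that declines and has zero forecasts, but he gets no message or bill.

**Bills.** Say that $e$ *contradicts* an answer $z_q$ if $\zeta_q(e)\ne z_q$. Besides the charges in the modes below, buyer $i$ pays:

- **(B1)** $-\varepsilon$ for sending a form.
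- **(B2)** $\eta$ if his form is flagged.
- **(B3)** $\varepsilon^3$ if $g_i$ contradicts an answer of buyer $i+1$.
- **(B4)** $1/\varepsilon$ if he names an $e_i$ that contradicts another buyer's answer, or that disagrees with $g_{i-1}$ on a question addressed to some type of $i$.
- **(B5)** $(f^2-2fZ)/(\varepsilon\kappa^2)$, where $f=f_i(\hat\theta_{i+1})$ and $Z$ is the indicator that buyer $i+1$ is flagged.

**Staging.** To *stage* $\beta$ for $(i,\tau)$, the seller draws $(\omega',\theta'_{-i},m_{-i})\sim\beta$, taking all $m_j$ blank in the case of a question. If $\omega'=\omega$ and $\hat\theta=(\tau,\theta'_{-i})$, staging succeeds with probability $\mu_0/\mu(\omega,\hat\theta)$. Otherwise it fails. On success each $j\ne i$ receives $m_j$, and on failure everyone receives *void*.

When $\hat\theta=\theta$, staging succeeds with probability $\mu_0$. Conditional on success, $\theta_i=\tau$ and $(\omega,\theta_{-i},m_{-i})$ has distribution $\beta$.

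**Modes.** The seller draws one mode, independently of $\omega$ and the forms.

- *Blank mode* (probability $\varepsilon^2$). Everyone receives *blank*.
- *Envelope mode $i$* (probability $\varepsilon^3$ for each $i$). The others receive *blank*. Buyer $i$ is told the mode, and with probability $z_i$ he is also told $\omega$. He pays $z_i^2/2+\|\mu(\cdot\mid\hat\theta_i)-\mathbf 1_\omega\|_2^2$, where both vectors lie in $\mathbb R^\Omega$. This combines the elicitation method of [4] with the quadratic scoring rule.
- *Question mode $q=(i,\tau,\beta)$* (probability $\varepsilon^4$ for each $q\in Q$). Stage $\beta$. On success, $i$ is told $q$ and pays $z_q^2/2$. With probability $z_q$ he is also told $(\omega,\hat\theta_{-i})$.
- *Anchor mode $(e,k)$* (probability $\varepsilon^{4+k}$). Stage the $k$-th anchor of $e$. On success, its buyer receives the cue $(e,k)$.
- *Advice mode $(e,i,\tau,b)$*, for $b\in B_i^e(\tau)$ (probability $\varepsilon^N$ each). Stage the anchor of $e$ for $(i,\tau,b)$. On success, $i$ receives the *advice* $[e,b]$, marked if he took the warning.
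- *Main mode* (the remaining probability). The sale opens with probability
$$\Phi=\max\{0,\ 1-\max_{i,\tau}f_i(\tau)/\delta\}.$$
If it does not open, or if two or more buyers decline, all receive *void*. Otherwise let $e$ be the name given by the lowest-numbered buyer who does not decline.
  - If nobody declines, draw $a\sim x^e(\cdot\mid\omega,r)$. Send $[e,a_i]$ to each $i$ and charge him $t_i^e(\omega,r)$.
  - If only $i$ declines, draw $a_{-i}\sim y_i^e(\cdot\mid\omega,r_{-i})$. Send $[e,a_j]$ to each $j\ne i$ and *void* to $i$.

The survey has no effect on the sale, so small incentives make it truthful. Any intention to decline, lie or disobey in the sale then shows up as a flag. If flags are likely, the forecasts close the sale. If they are unlikely, (IC) and (IR) nearly hold. In both cases a flag is not worth its price.

### 4.4 Optimal Revenue and Uniqueness

**Theorem 4.6.** *In every regular context, and for any fixed type profile $\theta^0$,*
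$$\mathrm{Rev}(u,\mu)=\min_{B\text{ closed}}\mathrm{LP}(B)=\min_{a\in A}\mathrm{LP}\big(\mathrm{cl}(\theta^0,a)\big).$$

*Proof.* The second equality follows from Lemma 4.3 and the monotonicity of $\mathrm{LP}$. Theorem 2.4 gives the upper bound on $\mathrm{Rev}$.

If some equilibrium is inert, (IR) shows that its singleton family has value 0, which the empty protocol attains. Otherwise, apply Theorem 4.5 to optimal solutions of the programs. ∎

Together with Lemmas 2.2, 4.2 and 4.3, this proves Theorem 1.1. If the full family is the only closed one, the guarantee equals what the seller could earn by choosing the equilibrium herself.

**Corollary 4.7.** *In a regular context with a single minimal closed family $B$, every feasible solution of $\mathrm{LP}(B)$ can be approximated arbitrarily well by all equilibria of one protocol. With two or more minimal closed families, every protocol has two equilibria whose action distributions have disjoint supports at every $(\omega,\theta)$.*

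*Proof.* Distinct inert equilibria give distinct minimal closed families, so the first claim follows from Theorem 4.5. The second follows from Theorem 2.4 and the disjointness noted after Lemma 4.3. ∎

## 5 Open Problems

1. **Degenerate contexts.** Without regularity, types may be indistinguishable and ties may be broken against the seller. What replaces the formula of Theorem 4.6?
2. **Bounded stakes.** Theorem 4.5 uses large off-path bets, and both it and Lemma 2.2 use payments to the buyers. What revenue can be guaranteed without them?
3. **Constructing the protocol.** The value and the target outcomes take polynomial time, but our protocol enumerates the default equilibria. Can this be avoided?
4. **Weaker solution concepts.** Our proofs use the correctness of equilibrium beliefs. What can the seller guarantee when buyers only play rationalizable strategies?

## A Proofs omitted from Section 2

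**Proof of Lemma 2.2.** Take a deposit $L$ exceeding the absolute value of every bill. If the bill of $i$ would be $T_i$, refund $2L$ with probability $\frac12-\frac{T_i}{2L}$ and nothing otherwise, independently across buyers. His expected net payment is exactly $T_i$.

The strategy sets do not depend on $L$. As $L\to\infty$, payoffs and outcomes converge uniformly to those of the deferred protocol in which each buyer also sees a private, independent fair coin. Such a coin only serves to randomize his plan, so this limit game has the same equilibrium outcomes as the deferred protocol. Limits of equilibria are equilibria of the limit game, and compactness gives the claim for large $L$. ∎

**Proof of Theorem 2.4.** Restrict each type $\tau$ of each buyer $i$ to final actions in $B_i(\tau)$, after every history, and take an equilibrium of this finite game.

Consider any deviation by $i$ in the unrestricted game. At each final information set that it reaches with positive probability, his belief is a $B$-belief. Transfers do not depend on actions, so he loses nothing by switching to a best response in $B_i(\tau)$. Our profile is therefore an equilibrium of the unrestricted game.

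Let $(x,t)$ be its outcome, and let $y_i$ be the distribution of the others' actions when $i$ stays out. Both $x$ and $y_i$ are supported in $B$. Type $\tau$ can imitate $\tau'$ in the protocol, draw the action $a_i$ that $\tau'$ would take, and play any function of it. This gives (IC). He can also stay out and play any $b$, which gives (IR). ∎

## B Proofs omitted from Section 3

**Proof of Theorem 3.1.** Warnings cost at most $2K\eta\le\varepsilon/2$ in total. Challenges and the fee cost at most $3/K\le\varepsilon/2$, and the reward is at most $\varepsilon/2$. So all bills lie in $[-\varepsilon,\varepsilon]$. Staying out is equivalent to a plan with an empty form and a constant action.

Fix an equilibrium. A buyer's warnings affect only his own marks, his charges $\eta$, and other buyers' rewards.

*Claim 1. A used plan without the $(k,\ell)$ warning obeys every recommendation in language $(k,\ell)$.*

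Suppose it disobeys $(k,\ell,b)$. Buy the warning, obey marked recommendations in this language, and change nothing else. The anchor mode sends $(k,\ell,b)$ to this buyer with probability at least $\alpha/K$. The net gain is at least $\alpha\gamma/K-\eta>0$, a contradiction.

*Claim 2. Buyer $i$ never buys the $(k,\ell)$ warning if either (a) $i\ne\ell$ and buyer $\ell$ surely challenges $k$, or (b) the probability that some other buyer buys it is at most $\delta$.*

Dropping the warning and obeying in this language saves $\eta$ and loses nothing in the anchor mode. In case (a), the main mode never uses the language.

In case (b), condition on the others' plans. Whether the language is used is then independent of $\omega$ and $a$. If no other buyer has the warning, they all obey by Claim 1, so obeying is optimal. Otherwise the loss is at most $1/K$. The expected loss is therefore at most $\delta/K<\eta$. This proves the claim.

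We now show by induction on $k$ that no used plan challenges slice $k$ or buys a warning in it. Assume this for all earlier slices.

Fix $\ell$, and let $p$ be the probability that a buyer other than $\ell$ buys the $(k,\ell)$ warning. Suppose $p>\delta$. Adding a challenge of $k$ to a plan of $\ell$ raises his expected reward by $5p/(\delta K)>5/K$. It costs at most $1/K^2+2/K$ in bills and $1/K$ in the game. So $\ell$ surely challenges $k$, and Claim 2(a) gives $p=0$, a contradiction.

Hence $p\le\delta$. Apply Claim 2(b) first to $\ell$ and then to each other buyer. It follows that nobody buys a warning in slice $k$. By Claim 1, both of its languages are obeyed.

Suppose a used plan of $\ell$ challenges $k$, and remove that challenge. He saves $1/K^2$, and his reward is unchanged. He surely paid the fee before, so his fee cannot increase. There are two cases.

- If the other of buyers 1 and 2 does not challenge $k$, the slice yields $x$ either way.
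- If the other does challenge $k$, then $\ell$ saves the fee $2/K$ and loses at most $1/K$ in the game.

The removal is strictly profitable, which completes the induction. All bills are zero, and the main mode yields $x$. ∎

**Proof of Theorem 3.2.** Choose $v$ and $r>0$ with $v+[-r,r]^n\subseteq W$. Let $\lambda=\varepsilon/4$, $\lambda'=\lambda\mu_0\gamma/(2M)$ and $\pi=1-\lambda-\lambda'$. Take the Warning Mechanism with parameter $\min\{\varepsilon/2,r\lambda'\}$. Its vector of bills $T$ depends only on the forms. Collect the same forms, charge nothing, and proceed as follows.

- With probability $\pi$, send the messages of the Warning Mechanism.
- With probability $\lambda$, draw $(i,b)$ uniformly. If $\omega=\omega(i,b)$, send a new message $(*,b)$ to $i$. Everyone who gets no recommendation receives a new message *idle*.
- With probability $\lambda'$, take a rule $z$ with payoff vector $v-\pi T/\lambda'\in W$. Draw $a\sim z(\cdot\mid\omega)$ and send $(*,a_i)$ to each $i$.

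Whatever the others do, obeying $(*,b)$ beats any other response by at least $\lambda\mu_0\gamma/M-\lambda'>0$. So these messages are obeyed in every equilibrium.

The payoff of $i$ is then $\pi$ times his payoff in the Warning Mechanism, bills included, plus $\lambda'v_i$, plus a term depending only on the actions planned for *idle*. Every equilibrium therefore restricts to an equilibrium of the Warning Mechanism. The total error is at most $\varepsilon/2+\lambda+\lambda'\le\varepsilon$. ∎

## C Proofs omitted from Section 4

**Proof of Lemma 4.2.** For almost every $\mu$, distinct types of a buyer have distinct beliefs about $\omega$, which gives (R1). Fix such a $\mu$ and distinct states $\omega_0,\omega_1$. As coordinates for $u$, use the averages $\bar u_i(\theta,a)=\sum_\omega\mu(\omega\mid\theta)u_i(\theta,\omega,a)$ and the payoffs in states other than $\omega_0$. The set $\mathcal E$ depends only on $\bar u$.

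For almost every $\bar u$, the set $\mathcal E$ is finite, by the argument of [13]. To see this, add a constant $c_{i,\tau}(b)$ to the payoff of each type from each action, and fix the supports of all strategies. The profiles with these supports form a manifold of some dimension $d$. The indifference conditions read $h(\sigma)=c'$, where $h$ is a polynomial map into $\mathbb R^d$ and $c'$ is a surjective linear function of $c$. By Sard's theorem, for almost every $c$ the solution set is discrete. It is also semialgebraic, hence finite. There are finitely many supports, so Fubini's theorem gives the assertion.

Fix such a $\bar u$. Distinct $\sigma,\sigma'\in\mathcal E$ satisfy $\sigma_{-i}\ne\sigma'_{-i}$ for every $i$, since otherwise the whole segment between them would consist of equilibria.

The $(\omega_1,\theta_{-i})$ coordinate of $U^\sigma_{i,\tau}(b)-U^\sigma_{i,\tau}(b')$ is a nonzero linear form in the free payoffs at $\omega_1$. Its positive coefficients are the probabilities $\sigma_{-i}(a_{-i}\mid\theta_{-i})$. For a suitable $\theta_{-i}$, the forms belonging to $\sigma$ and $\sigma'$ therefore differ. So (R3) fails only within finitely many hyperplanes, and the same is true of (R2). ∎

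**Proof of Lemma 4.3.** Let $C=\mathrm{cl}(\theta,a)$, and fix $(i,\tau)$. The triples available to $C$-beliefs include $(\omega,\theta_{-i},a_{-i})$ for all $\omega$. By (R2), no two actions have identical payoffs on these triples. So the $C$-beliefs with a unique best response are dense, and those responses belong to $C_i(\tau)$ by construction. By continuity, every $C$-belief has a best response in $C_i(\tau)$. Hence $C$ is closed.

If $B$ is closed and $a\in B(\theta)$, then by induction each added action is the unique best response to a $B$-belief, and so lies in $B$.

Finally, testing whether an action can be added is a linear program, and there are at most $\sum_i|\Theta_i||A_i|$ additions. ∎

**Proof of Lemma 4.4.** Take distinct $e,e'\in\mathcal E$, with $e$ not inert. Some type $(i,\tau)$ has no action that is best against $e$ everywhere. By (R3), there are then actions $b\ne b'$, each of which is his unique best response on a nonempty open set of distributions $\beta$. Drop the subscripts $(i,\tau)$, and let $H^e$ be the coordinatewise maximum of the vectors $U^e(\cdot)$.

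Suppose $\zeta_{(i,\tau,\beta)}(e)=\zeta_{(i,\tau,\beta)}(e')$ for all $\beta$. Both sides are piecewise linear in $\beta$. Comparing linear pieces on the two open sets gives actions $c,c'$ with
$$H^e-U^e(b)=H^{e'}-U^{e'}(c),\qquad H^e-U^e(b')=H^{e'}-U^{e'}(c').$$
Subtracting gives $U^e(b)-U^e(b')=U^{e'}(c)-U^{e'}(c')$, contrary to (R3). So some question separates $e$ from $e'$. Take one such question for each pair. ∎

**Proof of Theorem 4.5.** Fix any equilibrium of the Audited Sale Mechanism. Asymptotic notation refers to $\varepsilon\to0$ and is uniform over equilibria. Constants depend only on the context, the anchor lists, $Q$ and the chosen solutions. All payoffs are conditional on the buyer's type.

*Step 1: nobody stays out.* A buyer who stays out could instead send the fixed form and ignore his message. The others' messages are unchanged, and his expected bill is $-\varepsilon+O(\varepsilon^3)<0$.

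*Step 2: play at blank is near a default equilibrium.* Let $\sigma^\varepsilon_i(\tau)$ be the distribution of the action that type $\tau$ plans for *blank*. The blank mode has probability $\varepsilon^2$, and the other modes that send *blank* have total probability $O(\varepsilon^3)$. So every action in the support of $\sigma^\varepsilon_i(\tau)$ is an $O(\varepsilon)$-best response to $\sigma^\varepsilon_{-i}$ in the default game. By compactness, $\sigma^\varepsilon$ is within $o(1)$ of some $\sigma\in\mathcal E$. Fix this $\sigma$.

*Step 3: every used plan has $\hat\theta_i=\theta_i$.* Conditional on envelope mode $i$, and with optimal actions there, his game payoff net of that mode's charge is a constant minus
$$\tfrac12\big(z_i-\xi_i(\theta_i,\sigma^\varepsilon)\big)^2+\big\|\mu(\cdot\mid\hat\theta_i)-\mu(\cdot\mid\theta_i)\big\|_2^2 .$$
This loss is $o(1)$ for the pair $(\hat\theta_i,z_i)=(\theta_i,\xi_i(\theta_i,\sigma))$. By (R1), it is $\Omega(1)$ for every allowed pair with $\hat\theta_i\ne\theta_i$.

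Switching to the truthful pair, with arbitrary answers and optimal actions in this mode, gains $\Omega(\varepsilon^3)$. Its only other effects on his payoff come through (B2) and through modes of total probability $O(\varepsilon^4)$.

*Step 4: every name in a used plan is $\sigma$.* A buyer's answer $z_q$ affects his payoff only in question mode $q$. By Step 3, conditional on successful staging and with optimal actions, that payoff is a constant minus $\frac12(z_q-\zeta_q(\sigma^\varepsilon))^2$. The allowed answers form a fixed finite set, so $z_q=\zeta_q(\sigma)$.

The guess $g_i$ affects his payoff only through (B3), which is zero for $g_i=\sigma$. Every type of buyer $i+1$ has positive conditional probability. So every used guess agrees with $\sigma$ on all questions addressed to buyer $i+1$.

Naming $\sigma$ therefore never incurs (B4). Any other name differs from $\sigma$ on some question in $Q$. If that question is addressed to another buyer, (B4) is incurred with probability at least $\mu_0$. If it is addressed to $i$, (B4) is incurred surely. The name otherwise affects his payoff by $O(1)$, so he names $\sigma$.

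*Step 5: the cues of $\sigma$ are obeyed.* We use induction on $k$. Let $(i,\tau,b,\beta)$ be the $k$-th anchor of $\sigma$. When it is staged, the others obey their cues and answer *blank* according to $\sigma^\varepsilon$. So $b$ beats every other action by $\Omega(1)$.

Type $\tau$ receives the cue $(\sigma,k)$ in this way with probability $\Omega(\varepsilon^{4+k})$. He receives it in all other ways with probability $O(\varepsilon^{5+k})$. Every used plan thus answers it with $b$.

It also follows that, conditional on success in advice mode $(\sigma,i,\tau,b)$, action $b$ is best by a margin $\Omega(1)$.

*Step 6: used unflagged plans obey.* Suppose such a plan of type $\tau$ disobeys $[\sigma,b]$ for some $b\in B_i^\sigma(\tau)$. Take the warning, play $b$ on the marked version of this advice, and otherwise act as before. The others' messages are unchanged. By Step 5, the gain is $\Omega(\varepsilon^N)-\eta>0$, a contradiction.

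So a used unflagged plan reports $r_i=\theta_i$, names $\sigma$, and obeys all advice that it can receive in the sale.

*Step 7: forecasts are accurate.* Let $p_j(\tau)$ be the probability that type $\tau$ of buyer $j$ is flagged. The expectation of (B5) is
$$\frac1{\varepsilon\kappa^2}\sum_{\tau\in\Theta_{i+1}}\mu(\tau\mid\theta_i)\Big[\big(f_i(\tau)-p_{i+1}(\tau)\big)^2-p_{i+1}(\tau)^2\Big].$$
If a forecast is off by $\kappa$ or more, moving it to the grid point nearest the truth saves at least $3\mu_0/(4\varepsilon)$. The effect on the main mode is $O(1)$. So every used forecast is off by less than $\kappa$. Consequently $|\Phi-\Phi^*|\le\kappa/\delta=\delta$ for all used plans, where
$$\Phi^*=\max\{0,\ 1-\max_{j,\tau}p_j(\tau)/\delta\}$$
is a constant.

*Step 8: nobody is flagged.* Suppose type $\tau$ of buyer $i$ uses a flagged plan $P$. Define an unflagged plan $P'$ as follows.

- It keeps the survey and forecasts of $P$, reports $\tau$, names $\sigma$, and takes no warning.
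- It obeys all advice $[\sigma,b]$.
- It answers advice $[e,b]$ with $e\ne\sigma$ as $P$ does in the advice modes. By Step 4, such advice arises nowhere else.
- It answers all other messages as $P$ does.

Switching to $P'$ saves $\eta$ in (B2) and leaves (B1) and (B3)–(B5) unchanged. Outside the main mode, the others' messages are unchanged, and $P'$ does at least as well by Step 5. The two plans give the same $\Phi$, and the same payoff when the sale does not open.

It remains to compare them in an open sale. Let $D$ be the expected advantage of $P'$ there, as a function of $\omega$, $\theta_{-i}$ and the others' plans. Let $D^\circ$ be the same quantity when the others report truthfully, name $\sigma$ and obey. Both are $O(1)$. We have $\mathbb E_\tau[D^\circ]\ge0$, by (IR) if $P$ declines and by (IC) otherwise.

By Step 6, $D=D^\circ$ unless another buyer is flagged. If $\Phi^*>0$, that event has probability at most $n\delta$. So, whether or not $\Phi^*$ is zero, $\Phi^*\,\mathbb E_\tau[D]\ge-O(\delta)$. By Step 7,
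$$\mathbb E_\tau[\Phi D]\ \ge\ \Phi^*\,\mathbb E_\tau[D]-O(\delta)\ \ge\ -O(\delta).$$
The total gain from $P'$ is at least $\eta-O(\delta)>0$, a contradiction.

*Conclusion.* All $p_j(\tau)$ are zero. By Step 7, all forecasts are zero and $\Phi=1$. The main mode has probability $1-O(\varepsilon^2)$, and in it everyone reports truthfully, names $\sigma$ and obeys. All other transfers total $O(\varepsilon)$ in expectation. The outcome is therefore within $O(\varepsilon)$ of $(x^\sigma,t^\sigma)$, which is within $\varepsilon_0$ once $\varepsilon$ is small enough. ∎
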